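\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TV}[1]{\lVert #1 \rVert_{\textup{TV}}}
\newcommand{\tmix}{t^N_{\textup{mix}}}
\newcommand{\pair}[2]{[\![#1,#2]\!]}

\title[Mixing times for the open TASEP via a martingale]{Mixing times and cutoff for the open TASEP\\ via a martingale for the current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Elboim and Schmid on the totally asymmetric simple exclusion process on a segment of length $N$ with open boundaries: cutoff at an explicit multiple of $N$ in the high and low density phase, and an $\varepsilon$-mixing time of order $N^2\log(1/\varepsilon)$ on the coexistence line. Two elementary properties of the height function yield a coalescence criterion and an explicit martingale for the current, and all four bounds follow from these. The proof is self-contained. It uses no last passage percolation, no exact solution and no hydrodynamic limit.
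\end{abstract}

\maketitle

\section{Introduction}

The \textbf{TASEP with open boundaries} is a basic example of a particle system driven out of equilibrium. Particles are fed into a segment from the left at rate $\alpha$, hop to vacant right neighbors at rate $1$, and are removed on the right at rate $\beta$. Its stationary state has a \textbf{high density phase} $\beta<\min(\alpha,\frac12)$, a \textbf{low density phase} $\alpha<\min(\beta,\frac12)$, and a \textbf{maximal current phase} $\alpha,\beta\ge\frac12$; see \cite{DEHP,L75}. The first two meet along the \textbf{coexistence line} $\alpha=\beta<\frac12$.

Elboim and Schmid \cite{ES} determined the mixing time in the first two phases and on the coexistence line by a detailed study of geodesics in last passage percolation. In this paper, we derive their results from a comparison of currents.

\subsection{Model and results}

Fix $\alpha,\beta>0$. We consider the Markov chain $(\eta_t)_{t\ge0}$ on $\Omega_N:=\{0,1\}^N$ with one Poisson clock for each \textbf{bond} $x\in\{0,\dots,N\}$. The clocks have rates
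\[
r_0:=\alpha,\qquad r_1=\dots=r_{N-1}:=1,\qquad r_N:=\beta .
\]
A ring at $0$ sets $\eta(1)=1$, and a ring at $N$ sets $\eta(N)=0$. A ring at any other bond $x$ turns $(\eta(x),\eta(x+1))=(1,0)$ into $(0,1)$, and has no effect otherwise. Let $\mu=\mu^{\alpha,\beta}_N$ be the stationary distribution. The \textbf{$\varepsilon$-mixing time} is
\[
\tmix(\varepsilon):=\inf\{t\ge0\colon d(t)<\varepsilon\},\qquad
d(t):=\max_{\eta\in\Omega_N}\TV{\P(\eta_t\in\cdot\mid\eta_0=\eta)-\mu}.
\]
Set $\hat\alpha:=\min(\alpha,\frac12)$, $\hat\beta:=\min(\beta,\frac12)$ and $\rho_\lambda:=\lambda(1-\lambda)$. We prove the following two statements, which are Theorems 1.1 and 1.2 of \cite{ES}.

\begin{thm}\label{thm:HighLow}
Let $\varepsilon\in(0,1)$. In the high density phase $\beta<\hat\alpha$, we have
\begin{equation}\label{eq:constant}
\lim_{N\to\infty}\frac{\tmix(\varepsilon)}{N}=\theta^\ast:=\frac{1-2\beta}{\rho_{\hat\alpha}-\rho_\beta}=\frac{1-2\beta}{(1-\hat\alpha-\beta)(\hat\alpha-\beta)} .
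\end{equation}
In the low density phase $\alpha<\hat\beta$, the same holds with $(\hat\alpha,\beta)$ replaced by $(\hat\beta,\alpha)$.
\end{thm}

Since the limit is the same for all $\varepsilon$, the chain has \textbf{cutoff}.

\begin{thm}\label{thm:Coex}
Let $\alpha=\beta<\frac12$. There are $c,C>0$, depending only on $\alpha$, such that for every $\varepsilon\in(0,\frac14]$ and all $N\ge N_0(\varepsilon)$,
\[
cN^2\log(1/\varepsilon)\le\tmix(\varepsilon)\le CN^2\log(1/\varepsilon).
\]
Consequently, there is no cutoff.
\end{thm}

\subsection{Related work}

Gantert, Nestoridi and Schmid \cite{GNS} showed that the mixing time in the high and low density phase is of order $N$, also for partially asymmetric jumps, and they conjectured the constant in \eqref{eq:constant}. The idea of bounding the coalescence time by comparing the currents of systems with different boundary rates is theirs. It was developed further by Ferrari and Schmid \cite{FS} for the triple point. The maximal current phase of the TASEP is treated by Schmid \cite{S} and by Schmid and Sly \cite{SS}.

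To our knowledge, \cite{ES} contains the only previous proof of Theorems \ref{thm:HighLow} and \ref{thm:Coex}. It relies on fluctuation results for last passage percolation from integrable probability \cite{BBCS,LR}, on the localization of geodesics in a strip, and on a method from \cite{SS} for removing a random time shift between two coupled processes. None of these is needed here.

Several of our ingredients have earlier sources. The preservation of minima in \eqref{eq:minplus} is Sepp\"al\"ainen's envelope property \cite{Sep}. Lemma \ref{lem:coalescence} is a height function counterpart of the principle, used in \cite{ES,S}, that a geodesic which crosses the strip forces coalescence. Lemma \ref{lem:symmetry} is a one-step form of the well-known skew time reversal symmetry of the TASEP; see for example \cite{MQR}. For the periodic KPZ equation, Dunlap, Gu and Komorowski \cite{DGK} decompose the height by pairing it with an independent stationary profile; see also \cite[Section 5]{GK}. Proposition \ref{prop:martingale} is a zero temperature analogue with open boundaries. Describing a shock through two coupled stationary systems, or as a minimum of two height functions, is classical; see \cite{FF,FN}. Our contribution is to combine these ideas into a proof of sharp mixing bounds.

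\subsection{Main ideas for the proofs}

Let $J_t$ count the particles that have entered by time $t$, starting from the empty segment, and let $j$ be the stationary current. We exhibit an increasing function $\psi$ on $\Omega_N$ such that
\[
J_t=jt+\psi(\eta_t)+M_t,
\]
where $M$ is a martingale with $\E[M_t^2]\le jt$. We also show that, until all initial configurations have coalesced, $J_t$ dominates the current of a system with arbitrary exit rate. Hence $J_t$ grows at speed $\rho_{\hat\alpha}$ up to that time. In the high density phase $j\approx\rho_\beta$, so $\psi(\eta_t)$ grows at speed $\rho_{\hat\alpha}-\rho_\beta$. It starts at $0$ and cannot overshoot its equilibrium value, which is close to $(1-2\beta)N$. This gives both bounds in \eqref{eq:constant}.

On the coexistence line, raising $\alpha$ by order $1/N$ makes the same argument give coalescence by time $N^2$, and this change of rate has a density with bounded second moment. For the lower bound, we build two shocks which stay inside the segment as long as a certain martingale stays in an interval of length of order $N$.

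\subsection{Outline of the paper}

Section \ref{sec:couplings} contains the coalescence criterion and Section \ref{sec:martingale} the martingale. Theorem \ref{thm:HighLow} is proved in Sections \ref{sec:upperHL} and \ref{sec:lowerHL}, and Theorem \ref{thm:Coex} in Sections \ref{sec:upperC} and \ref{sec:lowerC}. The appendix derives the classical values of the stationary current and density from the same tools.

\subsection{Notation}

We write $|\eta|:=\sum_i\eta(i)$, and $\mathbf 0$ and $\mathbf 1$ for the empty and the full configuration. The symbol $\preceq$ denotes the componentwise order and the associated stochastic order. The Bernoulli-$\lambda$ product measure on $\Omega_N$ is $\nu_\lambda$. An event holds \textbf{with high probability} if its probability tends to $1$ as $N\to\infty$, and $Y_N=o_\P(N)$ means that $Y_N/N\to0$ in probability.

\section{Couplings for the TASEP with open boundaries}\label{sec:couplings}

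\subsection{The canonical coupling}

We run all processes, for all initial conditions and all boundary rates, with the same clocks. To this end, attach to each bond an independent unit intensity Poisson process on $(0,\infty)^2$. A process with rate $r$ at this bond uses the ring times $s$ of the points $(s,y)$ with $y\le r$. Initial conditions are always independent of the clocks.

Each update preserves $\preceq$. A ring at $0$ can only add a particle, and a ring at $N$ can only remove one. So if $(\eta'_t)$ has rates $(\alpha',\beta')$ with $\alpha\le\alpha'$ and $\beta\ge\beta'$, then $\eta_0\preceq\eta'_0$ implies $\eta_t\preceq\eta'_t$ for all $t$. In particular,
\begin{equation}\label{eq:order}
\mu_N^{\alpha,\beta}\preceq\mu_N^{\alpha',\beta'}\qquad\text{if }\alpha\le\alpha'\text{ and }\beta\ge\beta' .
\end{equation}
Let $\tau$ be the first time at which the processes with rates $(\alpha,\beta)$ started from $\mathbf 0$ and $\mathbf 1$ agree. All other initial conditions lie between these two. Since disjoint time intervals use independent clocks, we get
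\begin{equation}\label{eq:tau}
d(mt)\le\P(\tau>mt)\le\P(\tau>t)^m\qquad\text{for all integers }m\ge1 .
\end{equation}

The \textbf{stationary current} is
\[
j:=\alpha\,\mu(\eta(1)=0)=\beta\,\mu(\eta(N)=1),
\]
where the two expressions agree by conservation of particles. We recall that for $\lambda\in(0,1)$,
\begin{equation}\label{eq:product}
\mu_N^{\lambda,1-\lambda}=\nu_\lambda,\qquad\text{with stationary current }\rho_\lambda .
\end{equation}
Indeed, under $\nu_\lambda$ the net probability flow into $\eta$, divided by $\nu_\lambda(\eta)$, is $\eta(1)-\lambda$ from bond $0$, $\eta(x+1)-\eta(x)$ from a bond $0<x<N$, and $\lambda-\eta(N)$ from bond $N$. These terms sum to zero.

\subsection{Height functions}

A \textbf{height function} is a map $h\colon\{0,\dots,N\}\to\Z$ such that $\eta(x):=h(x-1)-h(x)$ lies in $\{0,1\}$ for $1\le x\le N$. We call $\eta$ the configuration of $h$. Let $U_xh$ agree with $h$ away from $x$, and set
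\begin{equation}\label{eq:update}
U_xh(x):=\min\big(h(x-1),\,h(x+1)+1\big),
\end{equation}
where the undefined term is omitted for $x\in\{0,N\}$. Thus $U_x$ raises $h(x)$ by one exactly when a ring at $x$ would move a particle across $x$. Applying $U_x$ at each ring at $x$ defines a process $(h_t)_{t\ge0}$ whose configuration is the TASEP. For $h_0\equiv0$, we call $J_t:=h_t(0)$ the \textbf{current}.

The pointwise minimum $h\wedge g$ of two height functions is a height function. By \eqref{eq:update},
\begin{equation}\label{eq:minplus}
h\le U_xh\le h+1,\qquad U_x(h+k)=U_xh+k,\qquad U_x(h\wedge g)=U_xh\wedge U_xg
\end{equation}
for all $k\in\Z$. In particular, $U_x$ is monotone, and additional rings can only raise the height. Hence $J_t$ is non-decreasing in both boundary rates. The next lemma says that the exit rate cannot hold back the current before time $\tau$.

\begin{lem}\label{lem:coalescence}
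Let $J_t$ and $J'_t$ be the currents for the rates $(\alpha,\beta)$ and $(\alpha',\beta')$, where $\alpha'\le\alpha$ and $\beta'$ is arbitrary. Then $J'_t\le J_t$ on the event $\{\tau>t\}$.
\end{lem}

\begin{proof}
Let $h$ and $h'$ be the two height processes started from $0$. Let $\bar h$ be a height process with rates $(\alpha,\beta)$ whose initial configuration is $\mathbf 1$. The configurations of $h$ and $\bar h$ satisfy $\eta_s\preceq\bar\eta_s$, so every exit from $\eta$ is accompanied by an exit from $\bar\eta$. Hence $\bar h_s(N)-h_s(N)$ is non-decreasing in $s$. Let $K$ be its value at time $t$. We claim that
\[
u_s:=h'_s\wedge(\bar h_s-K)\le h_s\qquad\text{for all }s\le t .
\]
This holds at $s=0$ because $h'_0=h_0$, and it always holds at $x=N$ by the choice of $K$. We proceed by induction over the rings. At a bond $x<N$, the value $u_s(x)$ can change only at a ring used by $h$, since $\alpha'\le\alpha$. At such a ring, \eqref{eq:minplus} gives $u_s\le U_xu_{s-}\le U_xh_{s-}=h_s$. This proves the claim.

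On $\{\tau>t\}$, we have $\bar h_t(0)-K=h_t(0)+|\bar\eta_t|-|\eta_t|>h_t(0)$. So $u_t(0)\le h_t(0)$ forces $h'_t(0)\le h_t(0)$.
\end{proof}

\section{A martingale for the current}\label{sec:martingale}

For height functions $h$ and $g$ with configurations $\eta$ and $\xi$, define the \textbf{pairing}
\begin{equation}\label{eq:pairing}
\pair hg:=\min_{0\le y\le N}\big(h(y)+g(y)+y\big)=h(0)+g(0)-S(\eta,\xi),
\end{equation}
where
\[
S(\eta,\xi):=\max_{0\le y\le N}\sum_{i=1}^y\big(\eta(i)+\xi(i)-1\big).
\]

\begin{lem}\label{lem:symmetry}
For every bond $x$, we have
\[
\pair{U_xh}{g}=\min_{y\ne x}\big(h(y)+g(y)+y\big)=\pair{h}{U_xg}.
\]
\end{lem}

\begin{proof}
Since $g(x)\ge g(x-1)-1$ and $g(x)\ge g(x+1)$, we have
\begin{align*}
h(x-1)+g(x)+x&\ge h(x-1)+g(x-1)+(x-1),\\
h(x+1)+1+g(x)+x&\ge h(x+1)+g(x+1)+(x+1),
\end{align*}
whenever the terms are defined. By \eqref{eq:update}, the term $y=x$ can therefore be dropped from $\pair{U_xh}{g}$. The second equality follows by exchanging $h$ and $g$.
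\end{proof}

Now set
\[
\psi(\eta):=\sum_{\xi\in\Omega_N}\mu(\xi)S(\eta,\xi).
\]
This function is increasing, with $\psi(\mathbf 0)=0$ and $0\le\psi\le N$. Comparing with a stationary process, we see that
\begin{equation}\label{eq:domination}
\P\big(\psi(\eta_t)>u\mid\eta_0=\mathbf 0\big)\le\mu(\psi>u)\qquad\text{for all }t,u\ge0 .
\end{equation}

\begin{prop}\label{prop:martingale}
For all $\alpha,\beta>0$ and every initial condition,
\[
M_t:=h_t(0)-h_0(0)-\psi(\eta_t)+\psi(\eta_0)-jt
\]
is a martingale. Its jumps lie in $[0,1]$, and its predictable quadratic variation grows at rate at most $j$. In particular, starting from $h_0\equiv0$,
\begin{equation}\label{eq:decomposition}
J_t=jt+\psi(\eta_t)+M_t,\qquad\E[M_t^2]\le jt\le\alpha t .
\end{equation}
\end{prop}

\begin{proof}
Let $G$ be the height function with $G(0)=0$ whose configuration $\xi$ has law $\mu$, and let $\mathcal L$ be the generator of the TASEP. Fix $h$, with configuration $\eta$. By \eqref{eq:pairing} and the stationarity of $\mu$,
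\begin{equation}\label{eq:drift}
\sum_xr_x\,\E\big[\pair{h}{U_xG}-\pair hG\big]
=\alpha\,\mu(\xi(1)=0)-\E\big[\big(\mathcal LS(\eta,\cdot)\big)(\xi)\big]=j .
\end{equation}
Put $\varphi(h):=\E\pair hG=h(0)-\psi(\eta)$. By Lemma \ref{lem:symmetry}, we may move $U_x$ from $G$ to $h$ in \eqref{eq:drift}. This yields
\[
\sum_xr_x\big(\varphi(U_xh)-\varphi(h)\big)=j\qquad\text{for every }h .
\]
So $M_t=\varphi(h_t)-\varphi(h_0)-jt$ is a martingale. Each increment $\varphi(U_xh)-\varphi(h)$ lies in $[0,1]$ by \eqref{eq:minplus}, and hence $\sum_xr_x(\varphi(U_xh)-\varphi(h))^2\le j$.
\end{proof}

\begin{cor}\label{cor:tail}
Let $\lambda\in(0,1)$ satisfy $\lambda\le\alpha$, and let $0\le u<(\rho_\lambda-j)t$. Then
\[
\P(\tau>t)\le\mu(\psi>u)+\frac{4\alpha t}{\big((\rho_\lambda-j)t-u\big)^2} .
\]
\end{cor}

\begin{proof}
Let $J'$ and $M'$ be the current and the martingale for the rates $(\lambda,1-\lambda)$. On $\{\tau>t\}$, Lemma \ref{lem:coalescence}, \eqref{eq:product} and \eqref{eq:decomposition} give
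\[
\rho_\lambda t+M'_t\le J'_t\le J_t=jt+\psi(\eta_t)+M_t .
\]
So either $\psi(\eta_t)>u$ or $M_t-M'_t\ge(\rho_\lambda-j)t-u$. We conclude by \eqref{eq:domination} and Chebyshev's inequality, since $\E[(M_t-M'_t)^2]\le4\alpha t$.
\end{proof}

\section{Upper bound in the high and low density phase}\label{sec:upperHL}

Reflecting the segment and exchanging particles with holes swaps $\alpha$ and $\beta$. So in this section and the next we assume $\beta<\hat\alpha$. The following description of the high density phase is classical; see \cite{BW,DEHP,L75}. A short proof is given in the appendix.

\begin{lem}\label{lem:phase}
Let $\beta<\hat\alpha$, and let $\xi$ have law $\mu$. Then $j\to\rho_\beta$ as $N\to\infty$, and
\[
\max_{0\le y\le N}\Big|\sum_{i=1}^y\xi(i)-(1-\beta)y\Big|=o_\P(N).
\]
\end{lem}

For independent $\xi,\xi'$ with law $\mu$, the lemma shows that $S(\xi,\xi')/N\to1-2\beta$ in probability. As $0\le S\le N$, the convergence also holds in $L^1$. Averaging over $\xi'$, we get
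\begin{equation}\label{eq:psi}
\psi(\xi)=(1-2\beta)N+o_\P(N).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:HighLow}]
Let $\theta>\theta^\ast$, and choose $v$ with $1-2\beta<v<(\rho_{\hat\alpha}-\rho_\beta)\theta$. Apply Corollary \ref{cor:tail} with $\lambda=\hat\alpha$, $t=\theta N$ and $u=vN$. The first term tends to $0$ by \eqref{eq:psi}, and the second is $O(1/N)$ since $j\to\rho_\beta$. Hence $d(\theta N)\to0$ by \eqref{eq:tau}.
\end{proof}

\section{Lower bound in the high and low density phase}\label{sec:lowerHL}

We start from $\mathbf 0$ and use $\psi$ as a distinguishing statistic. This requires an upper bound on the current.

\begin{lem}\label{lem:current}
Let $\theta,\delta>0$ and $t=\theta N$. Then $J_t\le\rho_{\hat\alpha}t+\delta N$ with high probability.
\end{lem}

\begin{proof}
We raise the exit rate to some $\beta'\ge\beta$, and mark the quantities for the rates $(\alpha,\beta')$ by a prime. By the monotonicity of the current and \eqref{eq:decomposition},
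\[
J_t\le J'_t=j't+\psi'(\eta'_t)+o_\P(N).
\]
In view of \eqref{eq:domination}, it suffices to choose $\beta'$ such that $\limsup_Nj'\le\rho_{\hat\alpha}$ and $\mu'(\psi'>\delta N/2)\to0$.

If $\alpha\le\frac12$, take $\beta'=1-\alpha$. Then $j'=\rho_\alpha$ and $\mu'=\nu_\alpha$. For independent $\xi,\xi'$ with law $\nu_\alpha$, the variable $S(\xi,\xi')$ is the maximum of a random walk with drift $2\alpha-1\le0$. So its mean, which is the mean of $\psi'$ under $\mu'$, is $o(N)$.

If $\alpha>\frac12$, take $\beta'\in(\beta,\frac12)$ with $1-2\beta'<\delta/2$. Then $(\alpha,\beta')$ lies in the high density phase. We conclude by Lemma \ref{lem:phase} and \eqref{eq:psi}, since $\rho_{\beta'}\le\frac14=\rho_{\hat\alpha}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:HighLow}]
Let $0<\theta<\theta^\ast$ and $t=\theta N$, and choose $v$ with $(\rho_{\hat\alpha}-\rho_\beta)\theta<v<1-2\beta$. By \eqref{eq:decomposition} and Lemmas \ref{lem:phase} and \ref{lem:current}, with high probability
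\[
\psi(\eta_t)=J_t-jt-M_t\le vN .
\]
On the other hand, $\mu(\psi\le vN)\to0$ by \eqref{eq:psi}. Hence $d(\theta N)\to1$.
\end{proof}

\section{Upper bound on the coexistence line}\label{sec:upperC}

In this section and the next, we assume $\alpha=\beta<\frac12$.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:Coex}]
Set $k:=4/(1-2\alpha)$ and $\alpha':=\alpha+k/N$. For large $N$, we have $\alpha'\le\frac12$ and
\[
\rho_{\alpha'}-\rho_\alpha=\frac kN\Big(1-2\alpha-\frac kN\Big)\ge\frac3N .
\]
Write $\P'$ for the law of the clocks when the boundary rates are $(\alpha',\alpha)$. By \eqref{eq:order} and \eqref{eq:product}, the stationary distribution for these rates is dominated by $\nu_{1-\alpha}$, so its current is at most $\alpha(1-\alpha)=\rho_\alpha$. Since $\psi\le N$, Corollary \ref{cor:tail} with $\lambda=\alpha'$, $t=N^2$ and $u=N$ yields
\[
\P'(\tau>N^2)\le\frac{4\alpha'N^2}{(2N)^2}\le\frac12 .
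\]
The event $\{\tau\le N^2\}$ depends only on the rings up to time $N^2$. On this time interval, $\P'$ has density $Z=(\alpha'/\alpha)^ne^{-(\alpha'-\alpha)N^2}$ with respect to $\P$, where $n$ is the number of rings at bond $0$. Under $\P$, the variable $n$ is Poisson with mean $\alpha N^2$, so
\[
\E[Z^2]=e^{(\alpha'-\alpha)^2N^2/\alpha}=e^{k^2/\alpha}.
\]
The Cauchy--Schwarz inequality gives $\P(\tau\le N^2)\ge p:=\frac14e^{-k^2/\alpha}$. By \eqref{eq:tau}, we obtain $d(mN^2)<e^{-pm}$ for all $m\ge1$. Hence $\tmix(\varepsilon)\le2p^{-1}N^2\log(1/\varepsilon)$ for all $\varepsilon\le\frac14$.
\end{proof}

\section{Lower bound on the coexistence line}\label{sec:lowerC}

Let $g^-$ and $g^+$ be height processes with rates $(\alpha,1-\alpha)$ and $(1-\alpha,\alpha)$, respectively. We take $g_0^\pm(0)=0$, and initial configurations with laws $\nu_\alpha$ and $\nu_{1-\alpha}$. By \eqref{eq:product}, both configuration processes $\eta^\pm$ are stationary with current $\rho_\alpha$. Set $w:=(1-2\alpha)N$ and
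\[
\mathcal A_t:=\Big\{g^-_s(0)-g^+_s(0)\le\frac w3\ \text{ and }\ g^-_s(N)-g^+_s(N)\ge\frac{2w}3\ \text{ for all }s\le t\Big\}.
\]
We first show that the process remembers its initial condition on $\mathcal A_t$, and then bound the probability of this event.

\begin{lem}\label{lem:shock}
Let $\eta^{\mathbf 1}$ and $\eta^{\mathbf 0}$ be the processes with rates $(\alpha,\alpha)$ started from $\mathbf 1$ and $\mathbf 0$. On $\mathcal A_t$, we have $|\eta^{\mathbf 1}_t|-|\eta^{\mathbf 0}_t|\ge w/3-2$.
\end{lem}

\begin{proof}
For an integer $K\in[w/3,2w/3]$, let $h^K_s:=g^-_s\wedge(g^+_s+K)$. On $\mathcal A_t$, we have
\begin{equation}\label{eq:ends}
h^K_s(0)=g^-_s(0)\quad\text{and}\quad h^K_s(N)=g^+_s(N)+K\qquad\text{for all }s\le t .
\end{equation}
A ring at $x$ that is used for the rates $(\alpha,\alpha)$ is used by both $g^-$ and $g^+$. By \eqref{eq:minplus}, it acts on $h^K$ as $U_x$. All other rings change only $g^+(0)$ or $g^-(N)$, and by \eqref{eq:ends} they leave $h^K$ unchanged. So on $\mathcal A_t$, the function $h^K_t$ equals the height process with rates $(\alpha,\alpha)$ started from $h^K_0$. Its configuration therefore lies between $\eta_t^{\mathbf 0}$ and $\eta_t^{\mathbf 1}$. By \eqref{eq:ends}, it has $g^-_t(0)-g^+_t(N)-K$ particles. Now compare the smallest and the largest value of $K$.
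\end{proof}

\begin{lem}\label{lem:survival}
Let $C_0:=2\pi^2/(1-2\alpha)^2$. For every $A>0$, we have
\[
\liminf_{N\to\infty}\P(\mathcal A_{AN^2})\ge e^{-C_0A}.
\]
\end{lem}

\begin{proof}
Set $t:=AN^2$. Let $M^\pm$ be the martingales of $g^\pm$ from Proposition \ref{prop:martingale}, and put $X:=M^--M^+$. We first reduce the claim to a statement about $X$.

Let $B_\lambda$ be the set of $\eta$ with $|\sum_{i\le y}\eta(i)-\lambda y|>N^{2/3}$ for some $y$. By Hoeffding's inequality, $\nu_\lambda(B_\lambda)\le2Ne^{-2N^{1/3}}$. A chain which visits $B_\lambda$ during $[0,t]$ either lies in $B_\lambda$ at time $t$, or jumps from a state in $B_\lambda$ by time $t$. For a chain with stationary law $\nu_\lambda$ and total jump rate at most $N+1$, this has probability at most $(1+(N+1)t)\nu_\lambda(B_\lambda)$. So with high probability, $\eta^-$ avoids $B_\alpha$ and $\eta^+$ avoids $B_{1-\alpha}$ throughout $[0,t]$.

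On this event, the partial sums of $\eta^\pm_s$ and $\eta_0^\pm$ differ by at most $2N^{2/3}$, and hence so do the corresponding values of $\psi$. Thus $|g_s^\pm(0)-\rho_\alpha s-M_s^\pm|\le2N^{2/3}$, and
\[
\big|g^-_s(y)-g^+_s(y)-(1-2\alpha)y-X_s\big|\le6N^{2/3}\qquad\text{for all }y\text{ and all }s\le t .
\]
Let $\sigma$ be the first time at which $|X_s|\ge w/4$. We have shown that
\begin{equation}\label{eq:reduction}
\P(\mathcal A_t)\ge\P(\sigma>t)-o(1).
\end{equation}

The martingale $X$ has jumps of size at most $1$, and its predictable quadratic variation grows at rate at most $4\rho_\alpha\le1$. Set $\omega:=2\pi/w$ and $F(z):=\cos(\omega z)+\omega$. For $|z|<w/4$, we have $F(z)\ge0$, and $F''\ge-\omega^2F(z)$ on $[z-1,z+1]$. By Taylor's formula, the drift of $F(X_s)$ before time $\sigma$ is therefore at least $-\frac12\omega^2F(X_s)$. So $e^{\omega^2(s\wedge\sigma)/2}F(X_{s\wedge\sigma})$ is a submartingale. For large $N$, we have $\cos(\omega X_\sigma)\le0$ when $\sigma$ is finite, and thus
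\[
1\le F(0)\le e^{\omega^2t/2}\big(\P(\sigma>t)+\omega\big).
\]
As $\omega^2t/2=C_0A$ and $\omega\to0$, the claim follows from \eqref{eq:reduction}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:Coex}]
Let $\bar d(t)$ be the largest total variation distance between the laws at time $t$ for two initial configurations. Recall that $\bar d\le2d$ and $\bar d(s+t)\le\bar d(s)\bar d(t)$; see \cite[Section 4.4]{LPW}. Since $|\eta^{\mathbf 1}_t|\ge|\eta^{\mathbf 0}_t|$ always holds, Lemma \ref{lem:shock} gives
\[
N\bar d(t)\ge\E|\eta^{\mathbf 1}_t|-\E|\eta^{\mathbf 0}_t|\ge(w/3-2)\,\P(\mathcal A_t).
\]
By Lemma \ref{lem:survival}, for every $A>0$ and every integer $m\ge1$,
\[
\liminf_{N\to\infty}\bar d(AN^2)\ge\liminf_{N\to\infty}\bar d(mAN^2)^{1/m}\ge\Big(\frac{1-2\alpha}3\Big)^{1/m}e^{-C_0A}.
\]
Letting $m\to\infty$, we get $\liminf_Nd(AN^2)\ge\frac12e^{-C_0A}$. For $A=\log(1/\varepsilon)/(3C_0)$, the right-hand side equals $\frac12\varepsilon^{1/3}$, which exceeds $\varepsilon$ when $\varepsilon\le\frac14$. Hence $\tmix(\varepsilon)\ge AN^2$ for all large $N$.

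Together with the upper bound, this shows that $\liminf_N\tmix(\varepsilon)/\tmix(\frac14)>1$ for small $\varepsilon$, which rules out cutoff.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:phase}}

We use only Sections \ref{sec:couplings} and \ref{sec:martingale}.

\medskip\noindent\emph{The current.}
For $\lambda\in(0,1)$, let $\xi$ and $\zeta$ be independent with laws $\mu$ and $\nu_\lambda$, and let $G$ and $H$ be their height functions, vanishing at $0$. Let $p_x$ be the probability that $y\mapsto\sum_{i\le y}(\xi(i)+\zeta(i)-1)$ has its unique maximum at $x$. This function has steps in $\{-1,0,1\}$, so Lemma \ref{lem:symmetry} gives
\[
p_x=\E\big[\pair{H}{U_xG}-\pair HG\big]=\E\big[\pair{G}{U_xH}-\pair GH\big].
\]
Applying \eqref{eq:drift} for the rates $(\alpha,\beta)$ and for the rates $(\lambda,1-\lambda)$, and subtracting, we find
\begin{equation}\label{eq:static}
j-\rho_\lambda=(\alpha-\lambda)p_0-(1-\beta-\lambda)p_N .
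\end{equation}
Note that
\begin{equation}\label{eq:p}
p_0\le\P(|\xi|+|\zeta|<N),\qquad p_N\le\P(|\xi|+|\zeta|>N).
\end{equation}
Take $\lambda=1-\beta$. We have $\mu\succeq\nu_{\hat\alpha}$ by \eqref{eq:order} and \eqref{eq:product}, and $\hat\alpha+1-\beta>1$. So $p_0\to0$, and \eqref{eq:static} yields $j\to\rho_\beta$.

\medskip\noindent\emph{Concentration.}
Fix $t$ and $y$. Let $\Phi_s$ be the random composition of updates which maps $h_s$ to $h_t$, and set $F_s(h):=\E[\Phi_s(h)(y)]$. For $x\ne x'$, we have $U_xh\wedge U_{x'}h=h$. By \eqref{eq:minplus}, at most one of the numbers $\Phi_s(U_xh)(y)$ therefore exceeds $\Phi_s(h)(y)$, and it does so by one. So the increments $F_s(U_xh)-F_s(h)$ are non-negative and sum to at most $1$. Starting from $h_0\equiv0$, the martingale $(F_s(h_s))_{s\le t}$ then gives
\[
\operatorname{Var}(h_t(y))=\E\int_0^t\sum_xr_x\big(F_s(U_xh_s)-F_s(h_s)\big)^2\,\mathrm ds\le\max(1,\alpha)\,t .
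\]
Take $t=2N/(\rho_{\hat\alpha}-\rho_\beta)$. Then $|\eta_t|=h_t(0)-h_t(N)$ has variance $O(N)$. Moreover, $d(t)\to0$ by Corollary \ref{cor:tail} with $\lambda=\hat\alpha$ and $u=N$. Hence $|\xi|=m_NN+o_\P(N)$ for some deterministic numbers $m_N$.

\medskip\noindent\emph{The density.}
For $0<\lambda<\beta$, \eqref{eq:static} shows that $\liminf_Np_0>0$. By \eqref{eq:p}, this forces $\limsup_Nm_N\le1-\lambda$. For $\beta<\lambda<\hat\alpha$, it shows that $\liminf_Np_N>0$, which forces $\liminf_Nm_N\ge1-\lambda$. Hence $m_N\to1-\beta$.

Finally, by \eqref{eq:order} and \eqref{eq:product}, we can couple $\xi$ with a configuration $\zeta'$ of law $\nu_{1-\beta}$ such that $\xi\preceq\zeta'$ if $\alpha\le1-\beta$, and $\xi\succeq\zeta'$ otherwise. The two configurations then differ at $\big||\xi|-|\zeta'|\big|=o_\P(N)$ sites. The claim on the partial sums of $\xi$ follows from the law of large numbers for $\zeta'$. \qed

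\end{document}
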